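\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PGaL}{P\Gamma L}
\DeclareMathOperator{\AGaL}{A\Gamma L}
\DeclareMathOperator{\av}{av}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\lin}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Permutation groups on modules with finitely many reducts}
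\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the modules, over arbitrary rings, that have only finitely many first-order reducts. An infinite module with this property is the sum of a vector space over a finite field and a finite module of coprime order, or the sum of two vector spaces over finite fields of different characteristics. Whether such a sum has the property is decided by the supergroups of a single finite permutation group. The proof rests on a finiteness criterion for the reducts of any $\omega$-stable $\omega$-categorical structure.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{reduct} of a structure is a structure on the same domain whose relations and operations are first-order definable, without parameters, in the original one. We always count reducts up to interdefinability. A module, for instance, has among its reducts its additive group, its affine structure, and the bare set of its elements. If the structure is countable and $\omega$-categorical, then its reducts correspond to the closed supergroups of its automorphism group, and counting them is a problem about permutation groups.

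Thomas~\cite{Thomas} conjectured that a countable homogeneous structure in a finite relational signature has finitely many reducts. This holds in many classes, such as that of monadically stable structures~\cite{Bodor}, but a counterexample has recently been given~\cite{CFKP}. Vector spaces over finite fields are not covered by the conjecture and have been studied separately. Bodor, Kalina and Szab\'o~\cite{BKS} showed that the countably infinite vector space over $\F_2$ has four reducts. Bodor, Pinsker, Schiffer and Szab\'o~\cite{BPSS} described the reducts over $\F_p$ for odd $p$ and proved that their number is finite. In contrast, Bodor, Cameron and Szab\'o~\cite{BCS} obtained infinitely many reducts, related to Reed--Muller codes, once a non-zero vector is named.

The results of~\cite{BKS,BPSS} say that elementary abelian groups have finitely many reducts. In this article we characterize all abelian groups, and indeed all modules, with this property. There is no assumption on the ring, and the module is not assumed to be countable or $\omega$-categorical. Finite modules have the property trivially.

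\begin{theorem}\label{thm:main}
An infinite module $M$ over a ring $R$ has finitely many reducts if and only if the following two conditions hold.
\begin{enumerate}
\item We have $M=V_1\oplus\dots\oplus V_k\oplus B$, where
\begin{itemize}
\item each $V_i$ is infinite, and $F_i:=R/\Ann(V_i)$ is a finite field;
\item the characteristics $p_i$ of the fields $F_i$ are distinct;
\item $B$ is finite, of order prime to every $p_i$;
\item either $k=1$, or $k=2$ and $B=0$.
\end{itemize}
\item Let $T:=\prod_i F_i^\times$ act on itself by multiplication. No group $L$ with
\[
T\times\Aut(B)\leq L\leq\Sym(T\times B)
\]
has a composition factor whose order is one of the primes $p_i$.
\end{enumerate}
\end{theorem}

For a vector space over $\F_p$ the set $T\times B$ has only $p-1$ elements. So (2) holds, and we recover the main theorem of~\cite{BPSS}. In general (2) is a finite check. Whenever $B=0$, and in particular whenever $k=2$, we turn it into an arithmetical condition.

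\begin{theorem}\label{thm:arith}
Let $T$ be a finite abelian group generated by at most two elements, and let $s$ be a prime. Some group between $T$ and $\Sym(T)$ has a composition factor of order $s$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] some prime divisor of $|T|$ is congruent to $0$ or $1$ modulo $s$;
\item[(b)] $T$ contains $(\Z/\ell\Z)^2$ for some prime $\ell\equiv-1\pmod s$;
\item[(c)] $s=3$ and $4$ divides $|T|$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:Zn}
Let $n\geq2$. A direct sum of infinitely many copies of $\Z/n\Z$ has finitely many reducts if and only if $n$ is prime, or $n=pr$ for primes $5\leq p<r$ such that no prime divisor of $r-1$ is congruent to $0$ or $1$ modulo $p$.
\end{corollary}

The first composite values of $n$ with this property are $35$, $65$ and $77$.

Unlike~\cite{BPSS}, we do not list the closed supergroups. We show instead that, in a much larger class of structures, there is only one way in which infinitely many of them can arise.

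\begin{theorem}\label{thm:stable}
Let $G$ be the automorphism group of a countable $\omega$-stable $\omega$-categorical structure. The following are equivalent.
\begin{enumerate}
\item $G$ has infinitely many closed supergroups.
\item $G$ has an infinite strictly increasing chain of closed supergroups.
\item Some closed supergroup $H$ of $G$ has closed normal subgroups $K_1\leq K_2\leq\cdots$ such that the groups $GK_n$ are closed and strictly increasing.
\end{enumerate}
\end{theorem}

Section~\ref{sec:prelim} fixes notation and states the results of Cherlin, Harrington and Lachlan and of Hrushovski on which we rely. Theorem~\ref{thm:stable} is proved in Section~\ref{sec:tame}. The conditions of Theorem~\ref{thm:main} are shown to be sufficient in Section~\ref{sec:finite} and necessary in Section~\ref{sec:infinite}. Section~\ref{sec:arith} contains the proofs of Theorem~\ref{thm:arith} and Corollary~\ref{cor:Zn}, which use the classification of finite simple groups through a theorem of Li.

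\section{Preliminaries}\label{sec:prelim}

\subsection{Groups}
Groups act on the left, and symmetric groups carry the topology of pointwise convergence. We write $H_x$ for the stabilizer of $x$ and $H_{(Z)}$ for the pointwise stabilizer of a set $Z$. If $Z$ is invariant, then $H^Z$ is the group induced on it. The fibre over $x$ of a map $Y\to X$ is denoted by $Y_x$. The \emph{core} of a subgroup of $H$ is the largest normal subgroup of $H$ contained in it. We shall use Neumann's lemma: if all orbits of $H$ are infinite, then any finite set can be moved off any other finite set by an element of $H$ (see~\cite{DM}).

\subsection{Vector spaces}
Let $V$ be a countably infinite vector space over a finite field, and let $S=\GL(V)$. A \emph{line} of $V$ is a one-dimensional subspace, and a \emph{plane} is a two-dimensional one.

\begin{lemma}\label{lem:GL}\leavevmode
\begin{enumerate}
\item If $u,v$ are linearly independent, then $S_u$ and $S_v$ generate $S$. Hence every equivariant quotient of $V\setminus\{0\}$ is a point or $(V\setminus\{0\})/\Gamma$ for a group $\Gamma$ of scalars.
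\item If $U\leq V$ is finite, then $S_{(U)}$ has no proper open normal subgroup.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The group generated contains $S_u$ and is transitive on $V\setminus\{0\}$, so it is $S$. It follows that a proper subgroup containing $S_v$ preserves $\lin v$.

(2) An open normal subgroup contains $S_{(U')}$ for some finite subspace $U'\geq U$, together with its conjugates. Let $g\in S_{(U)}$, and let $a$ be a finite tuple. After conjugating, $U'$ is independent of $a,ga$ over $U$, and then an element of $S_{(U')}$ maps $a$ to $ga$. So the subgroup is dense as well as closed.
\end{proof}

A permutation group on a countably infinite set is \emph{geometric} if it is of one of the following types, where $W$ is a vector space over a finite field $E$:
\begin{itemize}
\item the full symmetric group;
\item a group between $\PGL(W)$ and $\PGaL(W)$, acting on the projective space $\PP(W)$;
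\item a group between $\AGL(W)$ and $\AGaL(W)$, acting on the affine space $W$.
\end{itemize}
We call a permutation group \emph{standard simple} if it is a finite non-abelian simple group, the symmetric group on a countably infinite set, or $\PGL(W)$ acting as above. These groups have trivial centre and no proper non-trivial closed normal subgroup.

\subsection{Tame groups}
We call $H\leq\Sym(\Omega)$ \emph{tame} if it is the automorphism group of a finite structure or of a countable $\omega$-stable $\omega$-categorical structure. Closed supergroups and open subgroups of tame groups are tame.

An \emph{$H$-set} is a set on which $H$ acts with finitely many orbits and open stabilizers. Equivalently, it is a $\emptyset$-definable set of imaginaries. It is also a $G$-set for every tame $G\leq H$. A \emph{kernel} of $H$ is a subgroup $H_{(Z)}$ with $Z$ an $H$-set. Finite intersections of kernels are kernels.

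Hrushovski proved that $\omega$-stable $\omega$-categorical structures admit a finite language. In terms of groups this reads as follows.

\begin{theorem}[\cite{Hr}; see also~\cite{CH}]\label{thm:Hr}
If $H\leq\Sym(\Omega)$ is tame, then there is an $m$ such that $H$ contains every permutation preserving each $H$-orbit on $\Omega^m$.
\end{theorem}

\begin{corollary}\label{cor:DCC}
The closed supergroups of a tame group satisfy the descending chain condition.
\end{corollary}
\begin{proof}
The intersection of a descending chain $(H_n)$ is tame. It is the automorphism group of the structure formed by all relations invariant under some $H_n$. Its finitely many orbits on $\Omega^m$ are definable from finitely many of these relations, so they are all preserved by some $H_n$.
\end{proof}

The next lemma is a standard form of stable embeddedness.

\begin{lemma}\label{lem:closed}
If $H$ is tame and $Z$ is an $H$-set, then $H^Z$ is closed and tame, and the map $H\to H^Z$ is open.
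\end{lemma}
\begin{proof}
By $\omega$-stability the type over $Z$ of a finite tuple $a$ is determined by one formula of least Morley rank and degree. So it is invariant under $H_{(Z_0)}$ for a finite $Z_0\subseteq Z$. By $\omega$-categoricity every tuple with the same type as $a$ over $Z_0$ then has the same type over $Z$. Back-and-forth now extends every automorphism of the structure induced on $Z$ to an element of $H$. The last claim is the open mapping theorem for Polish groups.
\end{proof}

We use two consequences without comment. A kernel of $H$ induces a closed group on every $H$-set. If $K$ is a kernel of $H$ and $G\leq H$ is tame, then $GK$ is closed.

Finally we need the Coordinatization Theorem, together with the classification of strictly minimal sets due to Cherlin, Mills and Zilber.

\begin{theorem}[\cite{CHL}]\label{thm:CHL}
Let $H$ be tame and primitive on an infinite set $\Omega$.
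\begin{enumerate}
\item If $\Omega$ has Morley rank one, then $H$ is geometric.
\item There is a transitive $H$-set $J$ of Morley rank one such that $\acl(a)\cap J$ is finite and non-empty for all $a\in\Omega$. It can be chosen with an equivariant map onto a finite $H$-set $D$ such that $H_d$ induces a geometric group on $J_d$ for every $d\in D$.
\end{enumerate}
\end{theorem}

By primitivity the map $a\mapsto\acl(a)\cap J$ is injective, so $H$ is faithful on $J$. If $H$ is $2$-transitive, then by Neumann's lemma the sets $\acl(a)\cap J$ are pairwise disjoint, so $\Omega$ is a quotient of $J$. Thus \emph{a tame $2$-transitive group on an infinite set is geometric}.

\subsection{Modules}\label{sec:modules}
Rings have an identity, and modules are unital. A module is viewed as an abelian group with one unary operation for each scalar.

Suppose that $M=V_1\oplus\dots\oplus V_k\oplus B$ satisfies the first three items of Theorem~\ref{thm:main}(1). The number of reducts depends only on the theory of $M$, so we may take $M$ to be countable. Being a finite product of $\omega$-stable $\omega$-categorical structures, $M$ has a tame automorphism group, namely
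\[
G=S\times A,\qquad\text{where } S=S_1\times\dots\times S_k,\quad S_i=\GL(V_i),\quad A=\Aut(B).
\]
We identify $T_i=F_i^\times$ with the group of scalars in $S_i$. For $I\subseteq\{1,\dots,k\}$ we write $V_I$, $S_I$ and $T_I$ for the corresponding products over $I$.

\section{The closed supergroups of a tame group}\label{sec:tame}

Throughout this section $G\leq H\leq\Sym(\Omega)$ are tame. For closed groups $H_n$ with $G\leq H_n\leq H$ we write $H_n\to H$ if, for every $m$, the groups $H_n$ and $H$ have the same orbits on $\Omega^m$ for all large $n$. The same then holds on every $H$-set. Convergence is inherited by the groups induced on an $H$-set and by the stabilizers of its points. Our goal is to show that such a sequence must reach $H$, unless $H$ has a chain of normal subgroups as in Theorem~\ref{thm:stable}(3).

\subsection{Decomposition into abelian and simple steps}\label{sec:res}

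\begin{definition}
A \emph{step} is an equivariant map $Y\to X$ of $H$-sets with $X$ transitive. Given steps $Y^j\to X^j$ for $1\leq j\leq m$, put $N^0=H$ and $N^j=N^{j-1}\cap H_{(Y^j)}$. The steps form a \emph{resolution} of $H$ if $N^m=1$ and, for every $j$:
\begin{itemize}
\item $N^{j-1}$ fixes $X^j$ pointwise;
\item the groups induced by $N^{j-1}$ on the fibres $Y^j_x$ are abelian or standard simple.
\end{itemize}
The $j$-th step is called \emph{abelian} or \emph{simple} accordingly.
\end{definition}

Steps can be induced. Let $Y\to X$ be a step, fix $x\in X$, and put $P=H_x^{Y_x}$. Each $P$-set $\Delta$ gives an $H$-set $H\times_{H_x}\Delta$, so each step for $P$ gives a step for $H$. Take a sequence of steps whose last kernel $N$ fixes $X$ pointwise, and append the steps induced from a resolution of $P$. The new steps satisfy the two requirements above, because the groups induced on their fibres are closed normal subgroups of those occurring for $P$. The last kernel is now $N\cap H_{(Y)}$.

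We construct a resolution of every tame group in four stages. The details of the construction will matter in Section~\ref{sec:finite}. A one-point set is denoted by $*$.

\begin{enumerate}
\item[(i)] Let $P$ be finite, with chief series $P=P_0>\dots>P_m=1$. If $P_{j-1}/P_j$ is abelian, use the step $P/P_j\to *$. If it is a product $\Sigma_1\times\dots\times\Sigma_r$ of non-abelian simple groups, use $\bigsqcup_i\Sigma_i\to\{1,\dots,r\}$, with the action by conjugation.
\item[(ii)] Let $P$ be geometric on $Y$. If $P=\Sym(Y)$, use $Y\to *$. Otherwise apply (i) to $P/\PGL(W)$ or $P/\AGL(W)$, which is a subgroup of $\Aut(E)$, and continue with $\PP(W)\to *$. In the affine case add $W\to *$, with the linear action, and then $Y\to *$. The groups induced in these last two steps are $E^\times$ and the translation group $W$.
\item[(iii)] Let $P$ be any other infinite primitive tame group, and take $J\to D$ from Theorem~\ref{thm:CHL}. Apply (i) to $P^D$, and append the steps induced from (ii) along $J\to D$.
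\item[(iv)] For arbitrary $H$, choose an unrefinable chain of block systems on each orbit of $H$ on $\Omega$. These chains are finite, since $H$ has finitely many orbits on pairs. For consecutive systems $Y\to X$ the group $H_x^{Y_x}$ is primitive, and we call $Y\to X$ a \emph{primitive step}. Run through each chain from the coarsest system to the finest, inducing the resolutions (i)--(iii).
\end{enumerate}

The following is a version of the usual lemma on subdirect products of simple groups.

\begin{lemma}\label{lem:subdirect}
Let $Y\to X$ be a step. Let $N$ be a kernel of $H$ which fixes $X$ pointwise and induces a standard simple group $L_x$ on each fibre. Let $N'\leq N$ be a kernel of a tame subgroup of $H$, and assume for all $x,y\in X$:
\begin{enumerate}
\item $N'$ induces $L_x$ on $Y_x$;
\item if $N_{(Y_y)}$ acts non-trivially on $Y_x$, then so does $N'_{(Y_y)}$.
\end{enumerate}
Then $N'$ and $N$ induce the same group on $Y$.
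\end{lemma}
\begin{proof}
Both induced groups are closed, so it suffices to compare them on finitely many fibres. Suppose that they agree over a finite set $X_0$, and add a point $x$. If $N_{(Y_y)}$ is trivial on $Y_x$ for some $y\in X_0$, then the action on $Y_x$ is determined by that on $Y_y$, and we are done.

Otherwise each $N'_{(Y_y)}$ with $y\in X_0$ induces a non-trivial closed normal subgroup of $L_x$, and hence induces $L_x$. The intersection of these groups contains their iterated commutator. As $L_x$ has trivial centre, the intersection is non-trivial on $Y_x$, so it too induces $L_x$. Thus the groups agree over $X_0\cup\{x\}$.
\end{proof}

\subsection{Convergence of kernels}

\begin{lemma}\label{lem:kernels}
Let $H_n\to H$, and let $N$ be a kernel of $H$ with $H_nN=H$ for all $n$. Then on any given $H$-set $Y$ the groups $N\cap H_n$ and $N$ have the same orbits for all large $n$.
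\end{lemma}
\begin{proof}
Both groups are normalized by $G$, which has finitely many orbits on $Y$. So it suffices to consider the orbit of one point $a$.

Write $N=H_{(Z)}$. Since $H_n^Z=H^Z$, Lemma~\ref{lem:closed} shows that $U_n:=N(H_n)_a$ is open in $H$. All $U_n$ contain the tame group $G_a$. By Corollary~\ref{cor:DCC} the group $U:=\bigcap_nU_n$ is the intersection of finitely many of them, and so it is open.

Take $n$ so large that $H_n$ and $H$ have the same orbits on $Y\times H/U$. Let $b\in Na$. As $N\leq U$, there is $h\in H_n\cap U$ with $ha=b$. Since $U\leq U_n$, we can write $h=gh'$ with $g\in N$ and $h'\in(H_n)_a$. Then $g\in N\cap H_n$ and $ga=b$.
\end{proof}

\begin{lemma}\label{lem:simple}
In the situation of Lemma~\ref{lem:kernels}, let $Y\to X$ be a step such that $N$ fixes $X$ pointwise and induces a standard simple group $L_x$ on each fibre. Then $(N\cap H_n)^Y=N^Y$ for all large $n$.
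\end{lemma}
\begin{proof}
We verify the hypotheses of Lemma~\ref{lem:subdirect} for $N_n:=N\cap H_n$. Since $G$ has finitely many orbits on $X^2$, it suffices to do so for fixed $x,y$ and large $n$.

If $L_x$ is finite, then (1) follows from Lemma~\ref{lem:kernels} applied to a power of $Y$. Let $L_x$ be infinite. For large $n$ the tame group $P_n=(H_n)_x^{Y_x}$ has the same orbits on $4$-tuples as $P=H_x^{Y_x}$. So it is $2$-transitive, and therefore geometric. If $L_x=\Sym(Y_x)$, then $P_n$ is $4$-transitive and equals $L_x$. If $L_x=\PGL(W)$, then $P\leq\PGaL(W)$, because $P$ normalizes $L_x$. The projective line through two points is then the union of the finite orbits of their stabilizer in $P_n$. Hence $P_n$ is of projective type with the same lines, and again $P_n\geq L_x$.

By Lemma~\ref{lem:kernels}, for large $n$ the group $N_n^{Y_x}$ is a non-trivial closed subgroup of $L_x$. It is normalized by $P_n$, so it equals $L_x$. This proves (1).

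By (1) we have $N=N_nN_{(Y_y)}$, whence $H_{x,y}=(H_n)_{x,y}N_{(Y_y)}$. Now (2) follows from Lemma~\ref{lem:kernels}, applied to $(H_n)_{x,y}\to H_{x,y}$ and the kernel $N_{(Y_y)}$, with $G_{x,y}$ in place of $G$.
\end{proof}

\subsection{The finiteness criterion}

\begin{proposition}\label{prop:isolated}
Assume that $H$ has no chain of kernels $K_1\leq K_2\leq\cdots$ for which the groups $GK_i$ are strictly increasing. If $H_n\to H$, then $H_n=H$ for infinitely many $n$.
\end{proposition}
\begin{proof}
Let $\mathcal K$ be the set of cores in $H$ of closed groups between $G$ and $H$. It is closed under intersection.

We first show that its members are kernels. Let $K$ be the core of such a group $L$, choose $m$ for $L$ as in Theorem~\ref{thm:Hr}, and let $Z$ be the set of $K$-orbits on $\Omega^m$. The normal subgroup $H_{(Z)}$ contains $K$ and preserves each $L$-orbit on $\Omega^m$. So it lies in $L$, and therefore equals $K$.

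Every $K\in\mathcal K$ is the core of $GK$, so the map $K\mapsto GK$ is injective on $\mathcal K$. By Corollary~\ref{cor:DCC} and our assumption, $\mathcal K$ satisfies both chain conditions.

Choose $K\in\mathcal K$ minimal such that $H_nK=H$ for infinitely many $n$, and discard all other $n$. If $K\leq G$, we are done. Otherwise $K$ properly contains the core of $G$, and we choose $K'\in\mathcal K$ maximal with $K'<K$. We shall show that $H_nK'=H$ for all large $n$, which contradicts the choice of $K$.

Passing to the groups induced on an $H$-set with kernel $K'$, we may assume that $K'=1$. The maximality of $K'$ gives the following.
\begin{itemize}
\item[($\dagger$)] If a closed group $L$ with $G\leq L\leq H$ contains a non-trivial subgroup of $K$ which is normal in $H$, then $L\geq K$.
\end{itemize}
Indeed, the core of $L$ meets $K$ in a non-trivial member of $\mathcal K$.

Take a resolution of $H$, and let $j$ be least with $K\cap N^j=1$. Then $N:=K\cap N^{j-1}$ is a non-trivial kernel which acts faithfully on $Y^j$. By $(\dagger)$ we have $GN\geq K$, so $H_nN=H$.

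If the $j$-th step is simple, then Lemma~\ref{lem:simple} gives $N\leq H_n$, and hence $H_n=H$, for large $n$. If it is abelian, then $N$ is abelian, so $N\cap H_n$ is normal in $H_nN=H$. It is non-trivial for large $n$ by Lemma~\ref{lem:kernels}. Now $(\dagger)$ gives $H_n\geq K$, and again $H_n=H$.
\end{proof}

\begin{corollary}\label{cor:criterion}
If $G$ has infinitely many closed supergroups, then one of them has a chain of kernels $K_1\leq K_2\leq\cdots$ for which the groups $GK_i$ are strictly increasing.
\end{corollary}
\begin{proof}
Let $H_1,H_2,\dots$ be distinct closed supergroups. For each $m$ there are only finitely many possibilities for the partition of $\Omega^m$ into $H_n$-orbits. After passing to a subsequence, this partition is eventually constant for every $m$.

Let $H$ be the group of all permutations preserving every class of these limit partitions. It is closed and contains $G$. The limit partitions form a back-and-forth system, since in any finitely many arities they are the orbit partitions of a single group. So their classes are the orbits of $H$. By Theorem~\ref{thm:Hr} we have $H_n\leq H$ for large $n$, and thus $H_n\to H$. At most one $H_n$ equals $H$, so Proposition~\ref{prop:isolated} yields the chain.
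\end{proof}

This proves the implication from (1) to (3) in Theorem~\ref{thm:stable}. The implications from (3) to (2) and from (2) to (1) are trivial.

\section{The modules with finitely many reducts}\label{sec:finite}

Throughout this section $M$ is a countable module satisfying both conditions of Theorem~\ref{thm:main}, and $H$ is a closed supergroup of $G=\Aut(M)$. We use the notation of Section~\ref{sec:modules}. By Corollary~\ref{cor:criterion}, the sufficiency of the conditions follows from the next statement.

\begin{proposition}\label{prop:ACC}
The kernels of $H$ satisfy the ascending chain condition.
\end{proposition}

\subsection{Abelian groups of coprime order}
The use of Pontryagin duality below is standard in the theory of finite covers~\cite{EMI}. Finiteness results for representations of general linear groups in coprime characteristic are known in greater generality~\cite{Nagpal}. We give a direct proof of the one we need.

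\begin{lemma}\label{lem:coprime}
Let $I\subseteq\{1,\dots,k\}$, and let $X$ be an $S_I$-set in which each point is fixed by $(S_I)_v$ for some $v\in V_I$. Let $(C_x)_{x\in X}$ be finite abelian groups whose orders are prime to $p_i$ for all $i\in I$. Suppose that $\bigsqcup_x C_x$ is an $S_I$-set on which each $s$ acts by isomorphisms $C_x\to C_{sx}$. Then $\prod_xC_x$ has only finitely many closed $S_I$-invariant subgroups.
\end{lemma}
\begin{proof}
Let $x$ be fixed by $(S_I)_v$. This group acts trivially on $C_x$ by Lemma~\ref{lem:GL}(2). So an element $c$ of the product defines a function $V_I\to C_x$ which maps $sv$ to $s^{-1}c_{sx}$ and vanishes off the orbit of $v$. Taking one $x$ from each orbit, we embed the product, continuously and equivariantly, in $C^{V_I}$ for a finite abelian group $C$ of order prime to all $p_i$ with $i\in I$. By duality it suffices to show that the group $\widehat C[V_I]$ of finitely supported functions has finitely many invariant subgroups.

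\textbf{Claim.} Let $V=V_i$, and let $D$ be an abelian group of finite exponent prime to $p_i$. Every $\GL(V)$-invariant subgroup $Q$ of $D[V]$ is generated by elements supported in planes.

Let $\lambda\in Q$ be supported in a finite subspace $U$, and choose $v\notin U$. For $\alpha\in U^*$ choose $t_\alpha\in\GL(V)_v$ with $t_\alpha u=u+\alpha(u)v$ for all $u\in U$. For a subspace $\Phi\leq U^*$ put $\av_\Phi=|\Phi|^{-1}\sum_{\alpha\in\Phi}t_\alpha$. This operator preserves $Q$. It fixes a function supported at $u\in U$ if $\Phi$ vanishes on $u$, and otherwise spreads it evenly over $u+\lin v$.

Let $\ell=\lin w$ be a line of $U$, and let $\lambda_\ell$ be the part of $\lambda$ supported on $\ell\setminus\{0\}$. Then
\[
\lambda_\ell-\av_{U^*}\lambda_\ell=(\av_{\ell^\perp}-\av_{U^*})\lambda\in Q .
\]
Applying $1-t_\alpha$ with $\alpha(w)=1$ gives $\lambda_\ell-t_\alpha\lambda_\ell\in Q$. Next apply a linear map which fixes $w$ and sends $w+v$ to $v$. We obtain an element $\lambda_\ell-\lambda'_\ell$ of $Q$, with $\lambda'_\ell$ supported on $\lin v$. Subtracting these elements from $\lambda$, for all $\ell$, leaves an element of $Q$ supported on $\lin v$. This proves the claim.

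Thus $Q$ is determined by its intersection with $D[\Pi_i]$, for one fixed plane $\Pi_i\leq V_i$. Apply this to each $i\in I$ in turn, absorbing the other variables into $D$. It follows that an invariant subgroup of $\widehat C[V_I]$ is determined by its intersection with the finite group $\widehat C[\prod_{i\in I}\Pi_i]$.
\end{proof}

\subsection{The primitive steps of $H$}
Fix a primitive step $Y\to X$. The elements of $X$ and $Y$ are blocks of $H$, and hence subsets of $M$. Put $P=H_x^{Y_x}$; up to permutation isomorphism this does not depend on $x$. Define
\[
I(x)=\{i: S_i\text{ does not fix }x\},\qquad I=\bigcup_{x\in X}I(x).
\]
If $v$ is the $i$-th coordinate of an element of $x$, then $(S_i)_v$ fixes $x$. So, by Lemma~\ref{lem:GL}(1), \emph{for $i\in I(x)$ the $i$-th coordinates of the elements of $x$ are non-zero and lie on a single line}.

\begin{lemma}\label{lem:finitefibre}
If $P$ is finite and $i\in I$, then $P$ has no composition factor of order $p_i$.
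\end{lemma}
\begin{proof}
Choose $x$ with $i\in I(x)$. We find a group $L$ as in Theorem~\ref{thm:main}(2) whose composition factors include those of $P$.

\textbf{Case 1:} $I(x)=\{1,\dots,k\}$. Then $x$ lies in a set $Tv\times B$, where all coordinates of $v$ are non-zero. We identify this set with $T\times B$. The images $y$ of $x$ under $T\times A\leq G$ are pairwise disjoint. The direct product of the groups induced by $H_y$ on these sets $y$ is normalized by $T\times A$, and it maps onto $P$. Let $L$ be its product with $T\times A$.

\textbf{Case 2:} $k=2$ and, say, $I(x)=\{1\}$. Then $x\subseteq T_1v\times V_2$ for some $v\neq0$. The group $S_2$ acts trivially on the finite set $Y_x$, so the blocks in $Y_x$ are $S_2$-invariant. They also have the same cardinality. If they are finite, they all lie in $T_1v\times\{0\}$. If they are infinite, they all meet $T_1v\times\{w\}$, for any fixed $w\neq0$. In either case they all meet one orbit of $T_1$, so $(T_1)_x$ is transitive on $Y_x$.

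Thus $P$ has a regular subgroup isomorphic to a section of $T$, and hence to a quotient of $T$. Identify $Y_x$ with this quotient. Let $L$ consist of all permutations of $T$ which permute the fibres of $T\to Y_x$ and induce an element of $P$.
\end{proof}

\begin{lemma}\label{lem:infinitefibre}
Assume that $k=2$, that $I(x)=\{1\}$ and that $Y_x$ is infinite.
\begin{enumerate}
\item $P$ is geometric.
\item If $P$ is of projective or affine type over $E$, then $|F_2|$ is a power of $|E|$.
\item In the affine case the translation group $W$ is, as an $S_2$-module, the direct sum of a finite trivial module and a copy of $V_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $Y_x$ is a quotient of a subset of $T_1v\times V_2$. So it has Morley rank one in $M$, and hence also in the structure with automorphism group $P$. Theorem~\ref{thm:CHL} gives (1).

Put $q=|F_2|$ and $t=|E|$. By Lemma~\ref{lem:GL}(1), the $S_2$-set $Y_x$ consists of $a\geq0$ fixed points and finitely many orbits $(V_2\setminus\{0\})/\Gamma_j$. Let $U\leq V_2$ have dimension $d\geq1$. The number of points of $Y_x$ fixed by $(S_2)_{(U)}$ is
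\[
n_d=a+b(q^d-1),\qquad\text{where }b=\textstyle\sum_j|\Gamma_j|^{-1}>0 .
\]
All other points have infinite orbits under this group. The span of the fixed points in the geometry on $Y_x$ is finite and invariant, so the fixed points form a subspace. Hence $n_d=(t^{m_d}-1)/(t-1)$ in the projective case and $n_d=t^{m_d}$ in the affine case, for integers $m_d\to\infty$. As $n_{d+1}/n_d\to q$, we get $t^{m_{d+1}-m_d}=q$ for large $d$. This proves (2).

In the affine case $n_{d+1}=qn_d$ for large $d$. This gives $a=b>0$ and $n_d=aq^d$. Taking an $S_2$-fixed point as the origin, we identify $Y_x$ with $W$. Let $f\colon V_2\setminus\{0\}\to W$ be an equivariant map onto an infinite orbit.

For independent $u,u'$ the element $f(u)+f(u')$ is fixed by $(S_2)_{u,u'}$, but by neither $(S_2)_u$ nor $(S_2)_{u'}$. By the description of the orbits, it is fixed by the stabilizer of $u+cu'$ for some scalar $c\neq0$. By transitivity one $c$ works for all independent pairs. For every independent triple $u,u',w$ we obtain
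\[
f(u)+f(u')=f(u+cw)+f(u'-w).
\]
Hence $\varphi(w):=f(u+w)-f(u)$ does not depend on the choice of $u\notin\lin w$. The map $\varphi\colon V_2\to W$ is additive, equivariant and non-zero, and so it is injective. Its image meets the group $W_0$ of $S_2$-fixed points trivially. The group $W_0\oplus\varphi(U)$ has $aq^d$ elements, so it is the entire fixed set of $(S_2)_{(U)}$. Taking the union over $U$ gives $W=W_0\oplus\varphi(V_2)$.
\end{proof}

\subsection{Chains of kernels}

\begin{proof}[Proof of Proposition~\ref{prop:ACC}]
Let $K_1\leq K_2\leq\cdots$ be kernels of $H$, and take the resolution constructed in Section~\ref{sec:res}. It suffices to show, for each $j$, that the images $Q_n$ of $K_n\cap N^{j-1}$ in $N^{j-1}/N^j$ are eventually constant. We view them as closed permutation groups on $Y^j$. They are normalized by $H$.

Suppose that the step is simple and that $Q_n\neq1$. Put $N=N^{j-1}$ and $N'=K_n\cap N$. By normality $N'$ induces the whole simple group on each fibre. Moreover $N'_{(Y^j_y)}$ contains $[N',N_{(Y^j_y)}]$ for each $y\in X^j$. So Lemma~\ref{lem:subdirect} applies, and $Q_n=N^{j-1}/N^j$.

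Now suppose that the step is abelian. It is induced from the resolution of the group $P$ of a primitive step $Y\to X$. We distinguish three cases.

\textbf{Case 1:} $X$ is finite. Then $X^j$ is finite. The groups $Q_n$ lie in a finite group, or in a finite product of translation groups of affine spaces. In the latter case the pointwise stabilizer of $X^j$ induces at least the general linear group on each factor, by Lemma~\ref{lem:GL}(2). So the product is a module of finite length, and the chain stabilizes.

\textbf{Case 2:} $X$ is infinite and $P$ is finite. Then $Q_n\leq\prod_{x\in X}C_x$, where each $C_x$ is a copy of an abelian chief factor of $P$. By Lemmas~\ref{lem:finitefibre} and~\ref{lem:coprime} there are only finitely many possibilities for $Q_n$.

\textbf{Case 3:} $X$ and $P$ are infinite. As $S$ has finitely many orbits on $X$, the set $X'$ of those $x$ with $I(x)\neq\emptyset$ is cofinite. The blocks $x$ are infinite, so $I(x)\neq\{1,\dots,k\}$. Hence $k=2$, and we may assume that $I(x)=\{1\}$ for some $x$.

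By Lemma~\ref{lem:infinitefibre} the group $P$ is geometric. If it is the full symmetric group, then our abelian step induces the trivial group. Otherwise $P$ is of projective or affine type over a field $E$ which embeds in $F_2$. If $I(x')=\{2\}$ for some $x'$, then $E$ would also embed in $F_1$, contrary to $p_1\neq p_2$. So $I=\{1\}$.

The soluble group $T\rtimes\Aut(F_2)$ lies between $T$ and $\Sym(T)$. By condition (2) of Theorem~\ref{thm:main} its order is prime to $p_1$. Hence so are the orders of $E^\times$ and $\Aut(E)$, and Lemma~\ref{lem:coprime} deals with every abelian step except that of the translations.

In that step $Q_n\leq\prod_{x\in X}W_x$, where $W_x$ is the translation group of $Y_x$. By Neumann's lemma, $H$ can move any finite subset of $X$ into $X'$. So $Q_n$ is determined by the closure $Q$ of its projection to $\prod_{x\in X'}W_x$. By Lemma~\ref{lem:infinitefibre}(3), this product is, as an $S_2$-module, of the form $W^0\times V_2^{X'}$, with trivial action on $W^0$.

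Consider the linear maps $e\colon V_2\to V_2$ such that $(w^0,w)\mapsto(0,ew)$ maps $Q$ into itself. This set of maps is closed under composition and contains $s-1$ for each $s\in S_2$. So it contains all nilpotent maps of rank one. Every map of rank one is a product of two of these, so the set contains the coordinate projections $e_1,e_2,\dots$ of a basis of $V_2$.

Let $(w^0,w)\in Q$. The partial sums of $\sum_i(0,e_iw)$ lie in $Q$ and converge to $(0,w)$, so $(w^0,0)\in Q$ as well. Fix a non-zero $v\in V_2$. Each $(0,e_iw)$, and also $(w^0,0)$, is an $S_2$-translate of an element fixed by $(S_2)_v$. Thus $Q$ is determined by $Q\cap\prod_{x\in X'}C_x$, where $C_x$ is the group of $(S_2)_v$-fixed points of $W_x$. This intersection is closed and $S_1$-invariant, and the $C_x$ are finite $p_2$-groups. By Lemma~\ref{lem:coprime} there are only finitely many possibilities for it.
\end{proof}

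\section{The modules with infinitely many reducts}\label{sec:infinite}

We now show that the conditions of Theorem~\ref{thm:main} are necessary. The idea of separating reducts by the degree of polynomial maps, used in Lemmas~\ref{lem:shear} and~\ref{lem:RM}, comes from the Reed--Muller construction in~\cite{BCS}; see also~\cite{AZ}.

\subsection{Reduction to sums of vector spaces}

\begin{lemma}\label{lem:ring}
If an $R$-module $M$ has finitely many reducts, then $R/\Ann(M)$ is finite.
\end{lemma}
\begin{proof}
Definability is meant without parameters. A set with one unary predicate defines at most four subsets, so $M$ has finitely many definable subsets.

Let $u$ be a definable permutation of $M$, and suppose that it has infinite order. In an elementary extension $u$ has an infinite cycle, which splits into $n$ cycles of $u^n$. Consider the permutation which acts as $u^n$ on one of these and fixes all other points. It commutes with $u^n$, but not with $u^m$ for $0<m<n$. So the reducts $(M,u^n)$ are distinct, a contradiction. Thus $u$ has finite order. Then $\Aut(M,u)$ has finitely many orbits on pairs, where $(M,u)$ is the set $M$ with the single operation $u$. So this reduct defines only finitely many permutations. It follows that the module $M$ has finitely many definable permutations.

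Let $\Lambda$ be the ring of definable additive endomorphisms of $M$. It has finitely many units, and hence finitely many nilpotent elements. It also has finitely many idempotents, as these are determined by their kernels and images. For $r\in\Lambda$ the kernels and images of the powers of $r$ stabilize, so $M=\ker r^n\oplus r^nM$ for some $n$. Let $e\in\Lambda$ be the projection onto $r^nM$. Then
\[
r=(er+1-e)+(1-e)r-(1-e),
\]
where the three terms are a unit, a nilpotent element and an idempotent. So $\Lambda$ is finite, and it contains $R/\Ann(M)$.
\end{proof}

\begin{lemma}\label{lem:shear}
Let $M$ have finite exponent. Suppose that its $p$-primary component $M_p$ has a non-zero $\emptyset$-definable subgroup $D$ of infinite index. Then $M$ has infinitely many reducts.
\end{lemma}
\begin{proof}
For $d\geq2$ let $\rho_d$ be the definable relation consisting of those tuples $(x_\varepsilon)_{\varepsilon\in\{0,1\}^d}$ for which there are $h_1,\dots,h_d$ with
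\[
x_\varepsilon\equiv x_0+\sum_j\varepsilon_jh_j\pmod D\quad\text{for all }\varepsilon,\qquad\text{and}\qquad\sum_\varepsilon(-1)^{|\varepsilon|}x_\varepsilon=0 .
\]
Fix $n\geq2$. As $M_p/D$ is an infinite $p$-group of finite exponent, there is a surjective additive map $(\alpha_1,\dots,\alpha_n)\colon M\to\F_p^n$ vanishing on $D$. Choose $c\in D$ of order $p$, and consider the permutation
\[
g(x)=x+\alpha_1(x)\cdots\alpha_n(x)\,c .
\]
For $d>n$ the $d$-fold differences of $\alpha_1\cdots\alpha_n$ vanish, so $g$ preserves $\rho_d$. On the other hand, choose $h_j$ with $\alpha_i(h_j)=\delta_{ij}$. The tuple $(\sum_j\varepsilon_jh_j)_\varepsilon$ lies in $\rho_n$, while its image under $g$ has alternating sum $\pm c$. Hence the relations $\rho_d$ give distinct reducts.
\end{proof}

\begin{corollary}\label{cor:shape}
An infinite module with finitely many reducts satisfies the first three items of Theorem~\ref{thm:main}(1).
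\end{corollary}
\begin{proof}
By Lemma~\ref{lem:ring} the module $M$ has finite exponent, so it is the sum of finitely many primary components. Let $B$ be the sum of the finite ones, and let $M_p$ be an infinite one. If a scalar had both non-zero kernel and non-zero image on $M_p$, then one of the two would have infinite index in $M_p$, contrary to Lemma~\ref{lem:shear}. So the finite ring $R/\Ann(M_p)$ has no zero divisors. By Wedderburn's theorem it is a field.
\end{proof}

\subsection{Composition factors in the defining characteristic}
We return to the notation of Section~\ref{sec:modules}, with $k$ arbitrary. Let $1\in I\subseteq\{1,\dots,k\}$, and put $\widetilde V=\prod_{i\in I}(V_i\setminus\{0\})$. The group $T_I$ acts freely on $\widetilde V$. For a finite $(T_I\times A)$-set $\Delta$, let $Y$ be the set of pairs $[v,\delta]\in\widetilde V\times\Delta$ modulo the identifications $[tv,\delta]=[v,t\delta]$ for $t\in T_I$. The group $G$ acts on $Y$ by $(s,a)[v,\delta]=[sv,a\delta]$.

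\begin{lemma}\label{lem:RM}
Assume that a $G$-invariant subset of $M$ maps equivariantly onto $Y$ with fibres of equal cardinality. Assume also that some group $L$ with $(T_I\times A)^\Delta\leq L\leq\Sym(\Delta)$ has a composition factor of order $p_1$. Then $M$ has infinitely many reducts.
\end{lemma}
\begin{proof}
Given a closed supergroup of $G^Y$, take all permutations of $M$ which permute the fibres and induce one of its elements. This is a closed supergroup of $G$. As the fibres have equal cardinality, it induces exactly the given group. So it suffices to find infinitely many closed supergroups of $G^Y$.

Let $C=L_1/L_2$ be a chief factor of $L$ which is an elementary abelian $p_1$-group. Call a function $f$ from $\widetilde V$ to $L_1$ or to $C$ \emph{compatible} if $f(tv)=t^{-1}f(v)t$ for all $t\in T_I$. A compatible $f\colon\widetilde V\to L_1$ defines the permutation $[v,\delta]\mapsto[v,f(v)\delta]$ of $Y$. These permutations form a compact group $K$ normalized by $G^Y$. Since $T_I$ acts freely, $K$ maps onto the group $\Theta$ of compatible functions to $C$. Moreover $K\cap G^Y$ is finite, because a linear map fixing every line is a scalar.

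Write $C$ additively, and extend the functions in $\Theta$ by zero to arguments with $v_1=0$. Let $\Theta_d$ consist of those functions whose $(d+1)$-fold differences in the variable $v_1$ all vanish. These groups form an increasing chain of closed $G$-invariant subgroups of $\Theta$.

No $\Theta_d$ equals $\Theta$. Indeed, $\Theta$ contains a non-zero function of finite support, and any such function has a non-zero difference of finite support. On the other hand, the union of the $\Theta_d$ is dense. To see this, let $f\in\Theta$, and let $\pi$ be a linear projection of $V_1$ onto a finite subspace $U$. Substituting $\pi v_1$ for $v_1$ in $f$ gives a compatible function which agrees with $f$ for $v_1\in U$. It lies in some $\Theta_d$, since the functions $U\to C$ are polynomial over $\F_{p_1}$ of bounded degree. Hence the chain does not stabilize.

Let $K_d$ be the preimage of $\Theta_d$ in $K$. As $K_d$ is compact, the group $G^YK_d$ is closed. If $e\geq d$ and $G^YK_e=G^YK_d$, then $[K_e:K_d]\leq|K\cap G^Y|$. For fixed $d$ this index is unbounded in $e$. So infinitely many of the groups $G^YK_d$ are distinct.
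\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sufficiency follows from Proposition~\ref{prop:ACC} and Corollary~\ref{cor:criterion}. Conversely, let $M$ have finitely many reducts, and decompose it as in Corollary~\ref{cor:shape}.

Suppose that $k\geq3$, or that $k=2$ and $B\neq0$. Then $V_2$ and its complement in $V_2\oplus\dots\oplus V_k\oplus B$ are both infinite and invariant. Take $I=\{1\}$ and $\Delta=F_1$, with $T_1$ acting by multiplication and $A$ acting trivially. For non-zero $v\in V_1$, map $(v,m)\in M$ to $[v,1]$ if $m\in V_2$, and to $[v,0]$ otherwise. This map is equivariant and onto $Y$, and all its fibres are countably infinite. Lemma~\ref{lem:RM} with $L=\AGL_1(F_1)$ gives a contradiction. So (1) holds.

Now take $I=\{1,\dots,k\}$ and $\Delta=T\times B$. Then $Y$ is isomorphic to the invariant subset $\widetilde V\times B$ of $M$. Lemma~\ref{lem:RM}, with each $V_i$ in turn in the role of $V_1$, gives (2).
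\end{proof}

\section{The supergroups of a regular abelian group}\label{sec:arith}

It remains to evaluate condition (2) when $B=0$. We use the following consequence of Li's classification of the primitive groups with a regular abelian subgroup.

\begin{theorem}[{\cite[Theorem 1.1]{Li}}]\label{thm:Li}
Let $P$ be a finite primitive group with a regular abelian subgroup $T$. Then either $P$ is of affine type, or $P$ has socle $\Sigma^r$ with $\Sigma$ non-abelian simple, and $T$ is a direct product of $r$ groups of the same order $m>1$. In the latter case $\Sigma$ is an alternating group, one of $\mathrm{PSL}_2(11)$, $M_{11}$, $M_{12}$, $M_{23}$, or a group $\mathrm{PSL}_d(t)$ with $m=(t^d-1)/(t-1)$.
\end{theorem}

For the affine case we need two further facts.
\begin{itemize}
\item A regular abelian subgroup of $\AGL_d(\ell)$, with $\ell$ prime, is isomorphic to the multiplicative group $1+N$ for a commutative associative nilpotent $\F_\ell$-algebra $N$ of dimension $d$~\cite{CDS}.
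\item An affine primitive group of degree $\ell^d\in\{8,16,27,32\}$ with a composition factor of prime order at least $5$ is conjugate to a subgroup of $\AGaL_1(\ell^d)$. This follows from the known lists of primitive groups of small degree; see~\cite{RU}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:arith}]
Under (a), (b) or (c), a quotient of $T$ is a regular subgroup of $\AGL_1(\ell)$, $\AGL_1(\ell^2)$ or $\Sym(4)$ respectively, where $\ell$ is the prime in question. This group is soluble of order divisible by $s$. Pull it back to $T$ as in Case~2 of the proof of Lemma~\ref{lem:finitefibre}.

Conversely, suppose that a supergroup $P$ of $T$ has a composition factor of order $s$. Every composition factor of an imprimitive transitive group occurs in the group induced on the blocks, or in the group induced on one block by its stabilizer. Both contain a regular section of $T$. Conditions (a)--(c) pass from sections of $T$ to $T$, so we may assume that $P$ is primitive. If $s=2$, then (a) holds because $T\neq1$. So let $s$ be odd.

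\textbf{Case 1:} $P$ is not of affine type. In Theorem~\ref{thm:Li} we have $r\leq2$, since $T$ is generated by two elements. So $s$ divides $|\Out(\Sigma)|$. This leaves only $\Sigma=\mathrm{PSL}_d(t)$ with $m=(t^d-1)/(t-1)$. Write $t=u^f$ with $u$ prime. Then $s$ divides $\gcd(d,t-1)$ or $f$. In the first case $m\equiv d\equiv0\pmod s$. For the second, note that $u$ has order $df$ modulo $m$, because $m>u^{df/2}$. So $s$ divides $|(\Z/m\Z)^\times|$. In both cases (a) holds.

\textbf{Case 2:} $P\leq\AGL_d(\ell)$. Write $T\cong1+N$. The $\ell$-th power map of $T$ corresponds to the linear map $\phi\colon a\mapsto a^\ell$ on $N$, so $\dim\ker\phi\leq2$. Let $n$ be maximal with $N^n\neq0$.

If $n<\ell$, then $\phi=0$. So $T$ is elementary abelian and $d\leq2$. As $s$ divides $|\AGL_d(\ell)|$, either (a) or (b) holds.

Let $n\geq\ell$. The kernel of $\phi$ contains $N^{\lfloor n/\ell\rfloor+1}$, which has dimension at least $n-\lfloor n/\ell\rfloor$. So either $\ell=n=3$, or $\ell=2$ and $2\leq n\leq4$.
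\begin{itemize}
\item If $\ell=3$, then $N^2\leq\ker\phi$, so $\dim N^3=1$. As $\phi(N)\leq N^3$, we get $d=3$.
\item If $\ell=2$, then $N^3\leq\ker\phi$, so $\dim N^4\leq1$. As $\phi(N^2)\leq N^4$ and $\phi(N)\leq N^2$, we get $\dim N^2\leq3$ and $2\leq d\leq5$.
\end{itemize}
If $s=3$, then (a) or (c) holds. If $s\geq5$, then $d\geq3$, and we may assume that $P\leq\AGaL_1(\ell^d)$. The linear parts of the elements of $T$ form an $\ell$-group, which is conjugate to a group of field automorphisms, say of order $e$. It fixes the translations in $T$, so $\ell^d\leq e\,\ell^{d/e}$. As $d\geq3$, this forces $e=1$. Then $T$ is the translation group, which is not generated by two elements, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Zn}]
Condition (1) of Theorem~\ref{thm:main} says that $n$ is prime, or $n=pr$ with primes $p<r$. In the first case (2) holds trivially. In the second, $T=\F_p^\times\times\F_r^\times$. If $p=2$, then (a) holds for $s=p$, and if $p=3$, then (c) does. Let $p\geq5$. A prime $\ell$ as in (b) divides $p-1$, so $\ell+1<p$, and (b) fails for both $s=p$ and $s=r$. Condition (a) fails for $s=r$. For $s=p$ it can only be met by a prime divisor of $r-1$.
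\end{proof}

For $B\neq0$ we leave condition (2) in its group-theoretic form. Both outcomes occur. Let $p$ be odd, and let $M$ be the sum of an infinite elementary abelian $p$-group and $\Z/2\Z$. If $p=3$, then $L=\Sym(4)$ shows that $M$ has infinitely many reducts. If $p\geq5$, then a supergroup of $T$ of degree $2(p-1)$ and of order divisible by $p$ contains a $p$-cycle. It is therefore transitive and primitive, and by Jordan's theorem~\cite{DM} it contains the alternating group. So (2) holds, and $M$ has finitely many reducts.

\end{document}
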